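# A Diffusive Bound on the Approach to Full Coverage in Deposition with Relaxation

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Irreversible lattice deposition of extended particles, accompanied by hopping on the substrate, is considered for an arbitrary particle shape, in any dimension and at all rates. We prove that the uncovered fraction cannot vanish faster than $t^{-1/2}$, in a time-averaged sense and up to logarithms. For hard squares this gives the lower half of the law seen in simulations. For $2\times2$ squares it excludes the reported nondiffusive exponent $0.57$ as the asymptotic exponent of the uncovered area. The exponent $1/2$ is attained in every dimension.

## 1. Introduction

In random sequential adsorption on a lattice, the coverage $\rho(t)$ converges exponentially to a jamming value. If the deposited particles can also hop, small voids merge into new landing sites and the coverage keeps growing. Privman's review [1] surveys this process. In dimension $D=1$, dimers obey $1-\rho\sim t^{-1/2}$, as shown by an exact solution at one hopping rate [2]; see also [3]. For longer particles there is a mean-field theory [4].

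The results for $D=2$ come from simulations and heuristic arguments. For hard squares with nearest-neighbor exclusion, Wang, Nielaba and Privman [5] found

$$1-\rho(t)\sim t^{-1/2}. \tag{1.1}$$

For $2\times2$ squares, which can trap single-site vacancies, they found effective exponents between $0.61$ and $0.53$ for the uncovered area, and $0.573$ for the density of trapped vacancies [6]. The review [1] summarizes this as a nondiffusive version of (1.1), with exponent about $0.57$. Eisenberg and Baram [7] later argued that the late filling is effectively one-dimensional in both models, which would give $1/2$. Terms of order $t^{-1/2}$ were also fitted for rods [8]. We know of no proof of either side of (1.1) for these planar models.

Here we show that an exponent above $1/2$ is impossible for every extended shape. No scaling hypothesis or domain picture is assumed, and the close-packed states need not be known. They may be infinitely degenerate, as they are for $2\times2$ squares.

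The proof compares how much the deposit must rearrange with how much it can.

- The first estimate adapts to imperfect packings the dilation lemma for tilings, due to Tijdeman [9]; see also [10]. Its qualitative antecedent is the classification of tilings generated by independent random variables, by Grebík, Greenfeld, Rozhoň and Tao [11].
- The second uses the speed limit of Shiraishi, Funo and Saito [12], which bounds change by activity and entropy production. We apply it per site and conditionally on the past, and we control the entropy removed by irreversible deposition.

The strategy of bounding a coarsening rate on time average by a dissipation inequality is that of Kohn and Otto [13], who treated deterministic equations with a conserved order parameter.

Section 2 defines the models and states the results. Section 3 treats the order in dense deposits. Section 4 bounds the rate of rearrangement and proves the main theorem. Section 5 gives an example which attains the exponent, followed by concluding remarks.

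## 2. Lattice Deposition of Extended Particles

The substrate is $\mathbb Z^D$, and the particle shape is a finite set $F$ of $V$ sites. The allowed positions form a subgroup $\Gamma\subset\mathbb Z^D$ of finite index $q$. A particle at $x\in\Gamma$ covers $x+F$, and particles may not overlap. We write $\eta_t(x)=1$ if there is a particle at $x$ at time $t$, and $\eta_t(x)=0$ otherwise.

Initially the substrate is empty. Deposition is attempted at each position at rate $R>0$. Each particle attempts a hop by $z\in\Gamma\setminus\{0\}$ at rate $h(z)=h(-z)$. Only finitely many of these rates are nonzero, and $H=\sum_z h(z)>0$. Attempts that would cause an overlap are rejected.

The uncovered fraction

$$u(t)=1-\rho(t)=1-(V/q)\,P(\eta_t(0)=1)$$

is nonincreasing. Any given site is vacant with probability at most $qu(t)$. Let $j(t)$ and $a(t)$ be the mean rates of accepted depositions and accepted hops, per position. A hop from $0$ to $z$ requires the sites of $(z+F)\setminus F$ to be vacant, so

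$$a(t)\le qH\,u(t). \tag{2.1}$$

We call the particles *extended* if particles at two distinct allowed positions can overlap. Otherwise they act as monomers, and $\rho$ converges exponentially. For extended particles we translate $F$ so that it contains $0$ and a second point of $\Gamma$.

Both planar models of [1] have $F=\{0,1\}^2$.

**(A) Hard squares.** Here $\Gamma$ consists of the points with even coordinate sum, $q=2$, and the hops are $(\pm1,\pm1)$. This is the $\sqrt2\times\sqrt2$ model of [5], rotated by $45^\circ$, with the bonds of the original lattice serving as sites.

**(B) $2\times2$ squares.** Here $\Gamma=\mathbb Z^2$, $q=1$, and the hops are one step along the axes.

Other periodic substrates are included by relabeling: site $i\in\{0,\dots,q-1\}$ of unit cell $x$ becomes $(qx_1+i,x_2,\dots,x_D)$. This covers hard hexagons, and nearest-neighbor exclusion on $\mathbb Z^D$.

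Put $\nu=1$ for models A and B, and $\nu=D$ otherwise.

**Theorem 1.** *For extended particles and all sufficiently large $T$,*

$$\int_T^{T^{2\nu}}[1-\rho(t)]\,\sqrt{\frac{H\ln t}{t}}\;dt\;\ge\;c_0,\qquad c_0=\frac1{24\,qV\sqrt\nu}. \tag{2.2}$$

Since $\int_T^{T^{2\nu}}dt/(t\ln t)=\ln(2\nu)$, every such window contains a time at which

$$1-\rho(t)\;\ge\;\frac{c_0}{\ln(2\nu)}\,(Ht)^{-1/2}(\ln t)^{-3/2}. \tag{2.3}$$

In particular, $1-\rho=O(t^{-\alpha})$ is impossible for $\alpha>1/2$. The rates affect how large $T$ must be, but they do not enter $c_0$.

For model B, none of the exponents $0.53$ to $0.61$ can therefore describe the uncovered area asymptotically. The value $0.573$ remains possible for the trapped vacancies alone. In that case their contribution to (2.2) tends to zero, and the larger voids must dominate it.

When most of the empty area is immobile, the following relation is stronger than the bound $\alpha\le1/2$.

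**Theorem 2.** *For extended particles, if $1-\rho(t)=O(t^{-\alpha})$ with $\alpha>0$, and $a(t)=O(t^{-\beta})$, then $\alpha+\beta\le1$.*

The last result shows that the powers of $t$ and $H$ in (2.3) cannot be improved in any dimension.

**Theorem 3.** *Let $\Gamma=\mathbb Z^D$ and $F=\{0,e_1\}$, where $e_1$ is the first unit vector. Let $h=h(e_1)>0$, with the other hopping rates and $R$ arbitrary. Then*

$$1-\rho(t)=(1+o(1))\,(32\pi ht)^{-1/2}. \tag{2.4}$$

## 3. Order in Dense Deposits

We measure rearrangement by

$$\delta(s,t)=P\big(\eta_s(0)\ne\eta_t(0)\big),$$

which satisfies the triangle inequality. This section shows that a very dense deposit must differ appreciably from its state at early times.

We use the standard construction in which each position carries an independent Poisson process of attempts, of total rate $R+H$. Distances are in the maximum norm. Fix $r$ so that an attempt reads and changes only occupation numbers within distance $r$ of its position. Put $K=(4r+1)^D(R+H)$.

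**Lemma 1.** *Let $n\ge e^2Ks$ be a positive integer. Let $\tilde\eta_s(x)$ be the occupation of $x$ at time $s$ when only the attempts within distance $2rn$ of $x$ are executed. Then $P(\eta_s(x)\ne\tilde\eta_s(x))\le e^{-n}$.*

*Proof.* Call a sequence of attempts a chain if their times decrease within $[0,s]$, the first is within $2r$ of $x$, and each later one is within $2r$ of its predecessor. Only attempts belonging to chains can affect $\eta_s(x)$. The mean number of chains of length $n$ is at most

$$(Ks)^n/n!\le(eKs/n)^n\le e^{-n}.$$

If there is no such chain, all relevant attempts lie within $2rn$ of $x$. ∎

The variables $\tilde\eta_s(x)$, $x\in\Gamma$, are identically distributed, and they are independent at mutual distances above $4rn$. The same argument constructs the infinite system. It also shows that local averages on periodic lattices converge to those of the infinite system as the size grows.

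**Lemma 2.** *There are $c_1>0$ and $s_0$ such that, for $t\ge s\ge s_0$,*

$$u(t)\le c_1s^{-\nu}\quad\Longrightarrow\quad\delta(s,t)\ge\frac1{4V}. \tag{3.1}$$

*Proof.* Take $n=\lceil e^2Ks\rceil$, and fix $\lambda$ such that $4rn<\lambda s$ for all $s\ge1$. For large $s$, Bertrand's postulate gives an odd prime $p>V$ with $\lambda s<p\le2\lambda s$.

We will choose a set $X$ of at most $V$ positions. Let $\mathcal A_t$ be the event that exactly one of them is occupied at time $t$. We will show that

$$P(\mathcal A_t)\ge1-Cp^\nu u(t),\qquad P(\mathcal A_s)\le\tfrac12+Ve^{-n}, \tag{3.2}$$

with $C$ depending only on the shape and the lattice. For small $c_1$ and large $s_0$ these bounds are at least $7/8$ and at most $5/8$, respectively. Since $P(\mathcal A_t)-P(\mathcal A_s)\le V\delta(s,t)$, this proves (3.1).

*General shape.* Let $v$ be the indicator of the vacant sites. The absence of overlaps gives the convolution identity $1_F*\eta=1-v$. The multinomial theorem gives $1_F^{*p}\equiv1_{pF}\pmod p$, where $pF=\{pf:f\in F\}$. Hence

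$$1_{pF}*\eta\;\equiv\;1_F^{*(p-1)}*(1-v)\;=\;V^{p-1}-1_F^{*(p-1)}*v\pmod p. \tag{3.3}$$

Evaluate this at the origin. If $F$ fits in a cube with $b$ sites per side, the last term involves at most $(pb)^D$ sites. Suppose that none of them is vacant. Fermat's little theorem then gives

$$\sum_{f\in F}\eta(-pf)\equiv1\pmod p.$$

The sum lies between $0$ and $V<p$, so it equals $1$. With $X=\Gamma\cap(-pF)$, a union bound over the vacancies gives the first inequality in (3.2).

The set $X$ has $m\ge2$ points, at mutual distances at least $p$. By Lemma 1, except with probability $Ve^{-n}$, their occupations at time $s$ agree with independent variables having a common mean $y$. Exactly one of these variables equals $1$ with probability

$$my(1-y)^{m-1}\le(1-1/m)^{m-1}\le\tfrac12.$$

This gives the second inequality.

*Models A and B.* Put $\chi(i)=\eta(i,0)+\eta(i,-1)$. This is the indicator that site $(i,0)$ is covered by the left column of a square, and

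$$\chi(i)+\chi(i-1)=1-v(i,0).$$

If the sites $(1,0),\dots,(p,0)$ are all covered, then $\chi(0)+\chi(p)=1$, because $p$ is odd. This gives the first inequality, with $\nu=1$ and

$$X=\Gamma\cap\{(0,0),(0,-1),(p,0),(p,-1)\}.$$

At time $s$, replace each of $\chi(0),\chi(p)$ by the maximum of the corresponding variables $\tilde\eta_s$. Except with probability $4e^{-n}$, nothing changes. The two replacements are independent. They have the same mean $y$: in B by translation invariance, and in A because each involves exactly one allowed position. Their sum is $1$ with probability $2y(1-y)\le1/2$. ∎

Taking $t=s$ in (3.1) gives a crude bound, valid at every large time:

$$u(s)>c_1s^{-\nu}. \tag{3.4}$$

## 4. Rate of Diffusional Rearrangement

We now show that a deposit with few vacancies changes slowly.

**Lemma 3.** *For $t>s>0$,*

$$\delta(s,t)\le q\,u(s)+\Big[2q\,u(s)\,\Lambda\int_s^ta(\tau)\,d\tau\Big]^{1/2},\qquad \Lambda=\ln\frac{e(1+Rt)}{u(s)^2}. \tag{4.1}$$

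*Proof.* We work on a periodic lattice of large side $L$, a multiple of $q$, with $N=L^D/q$ positions. Until the last step, all quantities refer to this finite system.

For $\tau\ge s$, let

$$\mu_\tau(\xi,\eta)=P(\eta_s=\xi,\ \eta_\tau=\eta),$$

and let $S(\tau)$ be the Shannon entropy of $\mu_\tau$. For $\tau>s$, the support of $\mu_\tau$ is independent of $\tau$ and closed under transitions of $\eta$. Thus $S$ is differentiable there, and it is continuous at $s$. All sums below run over this support.

*Step 1: the available entropy.* A configuration is determined by its vacant sites together with the particles which cross the periodic boundary. Indeed, the remaining covered sites form a finite subset of $\mathbb Z^D$. Its lexicographically first site must be the first site of a particle. We can remove that particle and repeat.

The boundary data have entropy $O(L^{D-1})$. By subadditivity and concavity, the set of vacant sites has entropy at most $L^Du\ln(e/u)$. The difference $S(t)-S(s)$ is the entropy of $\eta_t$ conditional on $\eta_s$, so it is at most the entropy of $\eta_t$. Since $u\ln(e/u)$ increases on $(0,1]$ and $u(t)\le u(s)$,

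$$\frac{S(t)-S(s)}N\le q\,u(s)\ln\frac e{u(s)}+O(1/L). \tag{4.2}$$

*Step 2: the entropy balance.* Let $\sum'$ denote a sum over $\xi$ and over unordered pairs $\{\eta,\eta'\}$ related by a hop. Let $w$ be the rate of that hop, which is the same in both directions. Abbreviate $\mu=\mu_\tau(\xi,\eta)$ and $\mu'=\mu_\tau(\xi,\eta')$, and define

$$\Sigma(\tau)=\frac1N{\sum}'w\,(\mu-\mu')\ln\frac\mu{\mu'}\;\ge0.$$

The master equation gives

$$\dot S=N\Sigma+R\sum_{\xi,\eta,x}\mu_\tau(\xi,\eta)\ln\frac{\mu_\tau(\xi,\eta)}{\mu_\tau(\xi,\eta^x)}.$$

Here $x$ runs over the positions available for deposition in $\eta$, and $\eta^x$ is the result of that deposition.

In the last sum, the numerators add up to $Nj/R$. The denominators add up to at most $N$, because $\eta\mapsto\eta^x$ is injective for each $x$. The log-sum inequality therefore gives

$$\Sigma\le\dot S/N+j\ln(R/j). \tag{4.3}$$

Put

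$$\Delta=\int_s^tj\,d\tau=(q/V)[u(s)-u(t)]\le qu(s).$$

We apply Jensen's inequality, and then use that $\Delta\ln(1+Rt/\Delta)$ increases with $\Delta$:

$$\int_s^tj\ln\frac Rj\,d\tau\le\Delta\ln\frac{R(t-s)}\Delta\le\Delta\ln\Big(1+\frac{Rt}\Delta\Big)\le q\,u(s)\ln\frac{1+Rt}{u(s)}.$$

Together with (4.2) and (4.3), this yields

$$\int_s^t\Sigma\,d\tau\le q\,u(s)\,\Lambda+O(1/L). \tag{4.4}$$

*Step 3: the speed limit.* By translation invariance, $N\delta(s,\tau)$ is the mean number of positions at which $\eta_\tau$ and $\eta_s$ differ. A deposition changes this number by at most one. A hop changes it by at most two, and the reverse hop changes it by the opposite amount. Hence

$$N\,\partial_\tau\delta(s,\tau)\le Nj+2{\sum}'w\,|\mu-\mu'|.$$

We have $\sum'w(\mu+\mu')=Na$, and also the elementary inequality

$$\frac{(\mu-\mu')^2}{\mu+\mu'}\le\frac12(\mu-\mu')\ln\frac\mu{\mu'}.$$

The Cauchy–Schwarz inequality then gives

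$$\partial_\tau\delta(s,\tau)\le j+\sqrt{2a\Sigma}.$$

Integrate over $[s,t]$, apply Cauchy–Schwarz once more, and use (4.4). Letting $L\to\infty$ at fixed $s,t$ gives (4.1). ∎

**Proof of Theorem 1.** Take $t=2s$ in Lemma 3. By (3.4), $\Lambda\le4\nu\ln s$ for large $s$. Using (2.1) and the monotonicity of $u$, we get, for large $s$,

$$\delta(s,2s)\le q\,u(s)\big[1+\sqrt{8\nu Hs\ln s}\,\big]\le3q\sqrt\nu\;u(s)\sqrt{Hs\ln s}.$$

Let $g(t)=u(t)\sqrt{(H\ln t)/t}$ be the integrand of (2.2). It decreases for $t>e$, so

$$\int_{s/2}^sg\,dt\ge\tfrac12u(s)\sqrt{Hs\ln s}. \tag{4.5}$$

Consequently,

$$\delta(s,2s)\le6q\sqrt\nu\int_{s/2}^sg\,dt. \tag{4.6}$$

Suppose first that $u(T^{2\nu})>c_1(2T)^{-\nu}$. Then (4.5), with $s=T^{2\nu}$, bounds the integral in (2.2) from below by a positive constant times $\sqrt{\ln T}$. This exceeds $c_0$ for large $T$.

Otherwise, put $s_i=2^iT$, and let $M$ be the largest index with $s_M\le T^{2\nu}$. Then

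$$u(s_{M+1})\le u(T^{2\nu})\le c_1s_1^{-\nu}.$$

Lemma 2, the triangle inequality and (4.6) give

$$\frac1{4V}\le\delta(s_1,s_{M+1})\le\sum_{i=1}^M\delta(s_i,2s_i)\le6q\sqrt\nu\int_T^{T^{2\nu}}g\,dt.$$

This is (2.2). ∎

**Proof of Theorem 2.** Lemma 3 and (3.4) give

$$\delta(s,2s)=O\big(s^{-\alpha}+s^{(1-\alpha-\beta)/2}\sqrt{\ln s}\,\big).$$

If $\alpha+\beta>1$, summing over $s=2^iT$ shows that $\sup_M\delta(T,2^MT)\to0$ as $T\to\infty$. But $u\to0$, so Lemma 2 bounds this supremum from below by $1/(4V)$ for every large $T$. This is a contradiction. ∎

## 5. Aligned Dimers in Any Dimension

To prove Theorem 3 we use the familiar representation of annihilating defects as walls between spins [14]. For $D>1$ the rows exchange particles, and the correlation equations do not close. However, all the extra terms are bounded by the deposition rate, whose time integral is finite.

Consider one row parallel to $e_1$. Let $b_i$ indicate a dimer on the sites $i,i+1$, and put $\sigma_i=(-1)^{i+b_i}$. Site $i$ is vacant exactly when $\sigma_{i-1}\ne\sigma_i$.

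Call two vacant sites adjacent along $e_1$ a hole. A hole at a given position has probability $j/R$. Every transition other than a hop by $\pm e_1$ requires a hole at its target.

Suppose that there is no hole among the sites $-1,0,1,2$. Then each vacancy among them permits exactly one hop by $\pm e_1$ which flips $\sigma_0$, and there are no other such hops. They flip $\sigma_0$ at the total rate

$$\tfrac h2\,(2-\sigma_0\sigma_2-\sigma_0\sigma_{-2}).$$

These hops flip two adjacent spins, so they never flip both $\sigma_0$ and $\sigma_{2m}$. Thus $Q_m=P(\sigma_0\ne\sigma_{2m})$ satisfies

$$\dot Q_m=2h\,(Q_{m+1}+Q_{m-1}-2Q_m)+\varepsilon_m,\qquad|\varepsilon_m|\le Cj\qquad(m\ge1), \tag{5.1}$$

with $C$ independent of $m$ and $t$. Also $Q_0=0$ and $Q_1=2u-2j/R$.

At any fixed time $s$, Lemma 1 shows that distant occupation numbers become independent. Their mean is $\rho(s)/2$, so

$$Q_m(s)\to\tfrac12[1-u(s)^2]\qquad(m\to\infty).$$

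Let $G_\tau(m)$ be the transition probability from $1$ to $m$ of a walk which jumps at rate $2h$ in each direction and is killed at $0$. By the reflection principle, its survival probability is

$$\sum_mG_\tau(m)=(1+o(1))(2\pi h\tau)^{-1/2}.$$

Moreover, $\int_0^\infty G_\tau(m)\,d\tau<\infty$ for each $m$. Solving (5.1) gives

$$Q_1(t)=\sum_mG_{t-s}(m)\,Q_m(s)+\int_s^t\sum_mG_{t-\tau}(m)\,\varepsilon_m(\tau)\,d\tau.$$

Integrate over $s\le t\le T$ and use $\int_s^\infty j\,d\tau\le u(s)/2$. With a constant $C'$ independent of $s$, we obtain

$$\limsup_{T\to\infty}\left|\frac1{\sqrt T}\int_0^Tu\,dt-\frac{1-u(s)^2}{\sqrt{8\pi h}}\right|\le C'u(s). \tag{5.2}$$

Since $u$ is monotone, (5.2) for a single $s$ implies $u\to0$. Letting $s\to\infty$ then gives

$$\int_0^Tu\,dt=(1+o(1))\sqrt{T/(8\pi h)}.$$

Monotonicity of $u$ allows this asymptotic relation to be differentiated, which gives (2.4). ∎

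No upper bound of this kind holds for all shapes, even among those which tile. Take $D=1$, $F=\{0,2\}$ and unit hops. Particles at $0,1,5,6$ block one another forever and trap the vacancy at $4$. This pattern occurs with positive probability, so $\rho(\infty)<1$.

To summarize, filling a lattice with extended particles requires a finite fraction of the deposit to be rearranged after any given time. The vacancies limit both the number of possible moves and the entropy production that drives them. Together these facts restrict the exponent of the uncovered area to at most $1/2$, for every shape and dimension.

For the planar models A and B the result is one-sided and time-averaged. We have not proved a matching upper bound, or that model B reaches full coverage. At individual times we have only (3.4). Extending (2.3) to all large times, and removing its logarithmic factor, remain open.
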